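\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BS}{K_{BS}*}
\newcommand{\gradinv}{\nabla^{-1}}
\newcommand{\dv}{\nabla\cdot}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\renewcommand{\Re}{\operatorname{Re}}

\title{The Sharp Threshold for Global Stability of Vortex Solutions\\ to an Extended Navier-Stokes System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the extended Navier-Stokes system in $\R^2$, in which the divergence of the velocity solves the heat equation. It has a radial self-similar vortex for each circulation $\alpha$ and each total divergence $\beta$. Gie, Henderson, Iyer, Kavlie and Whitehead proved that this vortex is globally stable if $\beta=0$, and locally stable if $|\beta|(1+|\alpha|)$ is small. We prove that it attracts all solutions with integrable data, for every $\alpha$, whenever $\beta\le4\pi$. The constant $4\pi$ is optimal: if $\beta>4\pi$ and $|\alpha|$ is large, the vortex is linearly unstable and generic perturbations do not return to it. For localized data and $\beta\le 4\pi$ we also obtain convergence with an exponent independent of $\alpha$.
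\end{abstract}

\section{Introduction}

A viscous planar flow forgets almost everything about its initial vorticity. Gallay and Wayne~\cite{GW} proved that any integrable vorticity approaches the Oseen vortex of the same circulation, however large the Reynolds number. Their proof uses a relative entropy, whose monotonicity depends on the Gaussian shape of that vortex.

This paper concerns a system whose vortices are not Gaussian, namely
\begin{equation}\label{ens}
\partial_tu+(u\cdot\nabla)u+\nabla p=\Delta u,\qquad \partial_td=\Delta d,\qquad d=\dv u .
\end{equation}
It goes back to Grubb and Solonnikov~\cite{GS}, and was used by Liu, Liu and Pego~\cite{LLP} in their analysis of the numerical scheme of~\cite{JL}. Its long time behavior in $\R^2$ was studied by Gie, Henderson, Iyer, Kavlie and Whitehead~\cite{GHIKW}, and depends on the conserved quantity $\beta=\int d$. They proved global stability of the Oseen vortex when $\beta=0$ and $d$ has a first moment. For $\beta\ne0$ they found the radial vortex that replaces it, and proved stability when $\beta$, its product with the circulation, and the perturbation are all small. They left open stability under large perturbations, stability for large $\beta$, and the existence of non-radial self-similar solutions. We know of no later progress on these questions.

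We show that the vortex is globally stable for every circulation exactly when $\beta\le4\pi$. This is also the range in which its profile is monotone.

The reduction to complete trajectories follows~\cite{GW,GHIKW}. For $\beta\le0$ we classify these trajectories by adapting the symmetrization argument of Gallagher, Gallay and Lions~\cite{GGL}. That argument fails for $\beta>0$, and the main new ingredient is a Lyapunov functional for $0<\beta\le4\pi$. It combines the energy, the second moment and a Casimir, as in Arnold's method~\cite{Arnold}. Gallay and \v Sver\'ak~\cite{GSv} used the second variation of a functional of this type to prove local stability of the Oseen vortex. Our combination is chosen so that the full nonlinear functional decreases, however far the trajectory is from equilibrium.

For $\beta>4\pi$ the vortex is hollow. Smith and Rosenbluth~\cite{SR} found that the first angular mode of a hollow inviscid vortex grows algebraically, and Smith~\cite{Smith} found that small corrections to the equation can make the growth exponential. To show that our threshold is sharp, we prove exponential growth for the operator that arises here. We use an indefinite invariant of the inviscid flow, related to the wave operator of Li, Wei and Zhang~\cite{LWZ}, and a compactness argument in the spirit of~\cite{CKRZ}.

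\subsection*{Plan of this paper}
Section~\ref{sResults} contains the statements. Global stability is proved in section~\ref{sGlobal}, instability in section~\ref{sUnstable}, and the rate of convergence in section~\ref{sRate}. Two technical lemmas used in section~\ref{sGlobal}, on rearrangements and on compactness, are proved in sections~\ref{sRearr} and~\ref{sCompact}.

\section{Statement of results}\label{sResults}

In terms of the vorticity $\omega=\partial_1u_2-\partial_2u_1$, the system is
\begin{equation}\label{sys}
\partial_t\omega+\dv(u\omega)=\Delta\omega,\qquad \partial_td=\Delta d,\qquad u=\BS\omega+\gradinv d,
\end{equation}
where $K_{BS}(x)=x^\perp/(2\pi|x|^2)$ and $\gradinv$ is convolution with $x/(2\pi|x|^2)$. By a solution we mean a mild solution that is continuous on $[0,\infty)$ with values in $L^1$ and locally bounded on $(0,\infty)$ with values in $L^\infty$. For existence and uniqueness see~\cite[proposition 2.3]{GHIKW}. The quantities $\alpha=\int\omega$ and $\beta=\int d$ are conserved.

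For $\xi\in\R^2$ write $r=|\xi|$ and $z=r^2/4$. We identify radial functions with functions of $z$, and let $G=e^{-z}/(4\pi)$. Put
\begin{equation}\label{defs}
b=\frac{\beta}{4\pi},\qquad \eta=b(1-e^{-z}),\qquad g=z-\eta,\qquad a=\frac gz,\qquad V=\int_0^za,\qquad Z=\int_0^\infty e^{-V}dz .
\end{equation}
The vortex of~\cite{GHIKW} is the self-similar solution $(\alpha\tilde\omega_\beta,\tilde d_\beta)$ given by
\[
\tilde\omega_\beta(x,t)=\frac1tW_s\Big(\frac x{\sqrt t}\Big),\qquad
\tilde d_\beta(x,t)=\frac\beta tG\Big(\frac x{\sqrt t}\Big),\qquad W_s=\frac{e^{-V}}{4\pi Z}.
\]

\begin{theorem}\label{tGlobal}
Let $(\omega,d)$ solve~\eqref{sys} with $\omega_0,d_0\in L^1(\R^2)$. If $\beta\le4\pi$, then for every $\alpha\in\R$ and $p\in[1,\infty]$,
\begin{equation}\label{conv}
\lim_{t\to\infty}t^{1-1/p}\Big(\|\omega(t)-\alpha\tilde\omega_\beta(t)\|_{L^p}+\|d(t)-\tilde d_\beta(t)\|_{L^p}\Big)=0 .
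\end{equation}
If $\beta>4\pi$, there is $\alpha_0(\beta)>0$ such that~\eqref{conv} holds whenever $|\alpha|\le\alpha_0(\beta)$.
\end{theorem}

This extends~\cite[theorem 2.1]{GHIKW} from $\beta=0$ to $\beta\le4\pi$, and needs no moment of $d_0$. It also shows that there are no non-radial self-similar solutions with integrable bounded profiles in this range.

To state the converse, let
\[
X=L^2(\R^2,e^Vd\xi),\qquad Y=\{w\in X:\ |\nabla w|,\ |\xi|w\in X\},
\]
and let $X_0$, $Y_0$ be the subspaces of functions with integral zero.

\begin{theorem}\label{tUnstable}
Let $\beta>4\pi$. There is $\alpha_1(\beta)$ such that the following holds for $|\alpha|\ge\alpha_1(\beta)$. The linearization at $\alpha W_s$ in self-similar coordinates has an eigenvalue with positive real part. Moreover, the set of $w_0\in Y_0$ for which the solution with data $(\omega_0,d_0)=(\alpha W_s+w_0,\beta G)$ satisfies $\|\omega(t)-\alpha\tilde\omega_\beta(t)\|_{L^1}\to0$ is meagre in $Y_0$.
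\end{theorem}

Thus \emph{\eqref{conv} holds for all integrable data of total divergence $\beta$ if and only if $\beta\le4\pi$}. When $\beta>4\pi$, we do not determine what happens for $\alpha_0<|\alpha|<\alpha_1$, nor the behavior of the solutions that fail to converge.

For localized data there is a rate. Write $W(\xi,\tau)=e^\tau\omega(e^{\tau/2}\xi,e^\tau)$.

\begin{theorem}\label{tRate}
For each $\beta\le4\pi$ there is $\gamma_\beta\in(0,1/2]$, independent of $\alpha$, with the following property. If $(1+|x|)d_0\in L^1$, $\omega_0\in L^1$, and $W(\tau_0)\in X$ for some $\tau_0$, then
\[
\lim_{\tau\to\infty}e^{\gamma\tau}\|W(\tau)-\alpha W_s\|_X=0\qquad\text{for all }\gamma<\gamma_\beta .
\]
We have $\gamma_\beta=1/2$ for $\beta\le0$, and $\gamma_\beta\to1/2$ as $\beta\downarrow0$.
\end{theorem}

The weight $e^V$ is comparable to $(1+z)^{-b}G^{-1}$. Up to this power in the weight, theorem~\ref{tRate} gives the vorticity decay of~\cite[theorem 2.2]{GHIKW} without any smallness of $\alpha\beta$ or of the perturbation.

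\section{Global stability for total divergence at most $4\pi$}\label{sGlobal}

Except in section~\ref{sUnstable}, a prime on a radial function denotes $d/dz$. For radial $\phi$ we have $|\nabla\phi|^2=z\phi'^2$, $\Delta\phi=(z\phi')'$ and $\int\phi\,d\xi=4\pi\int\phi\,dz$. We write
\[
\rho=\Delta V=g'=1-be^{-z},\qquad S=|\nabla V|^2=ga,\qquad f_s=e^{-V}.
\]

\subsection{Reformulation using self-similar coordinates}

With $\xi=x/\sqrt t$, $\tau=\log t$, $W=t\omega$, $D=td$ and $U=\sqrt t\,u$, we have
\begin{equation}\label{eqW}
\partial_\tau W+\dv(UW)=\Delta W+\tfrac12\dv(\xi W),\qquad U=\BS W+\gradinv D .
\end{equation}
Since $d$ solves the heat equation, $D\to\beta G$ in $L^1\cap L^\infty$. Since $\nabla V=\xi/2-\beta\gradinv G$, the limiting equation is
\begin{equation}\label{eqLim}
\partial_\tau W+(\BS W)\cdot\nabla W=LW,\qquad LW=\dv(\nabla W+W\nabla V).
\end{equation}
Multiplication by $e^{V/2}$ conjugates $L$ to $\Delta-S/4+\rho/2$. So $L$ is self-adjoint and nonpositive on $X$, with form domain $Y$, compact resolvent, and kernel spanned by $f_s$. In particular, the measure $f_s\,d\xi$ satisfies a Poincar\'e inequality.

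A \emph{regular complete trajectory} is a smooth function $f$ on $\R^2\times\R$ such that, for some $\kappa\in\R$,
\begin{equation}\label{eqf}
\partial_\tau f+\kappa(\BS f)\cdot\nabla f=Lf,\qquad \int f\,d\xi=\int f_s\,d\xi=4\pi Z,
\end{equation}
and such that, uniformly in $\tau$,
\begin{equation}\label{reg}
f\ge e^{-C(1+|\xi|^2)},\qquad |\partial_\xi^jf|\le C_je^{-|\xi|}\quad\text{for every multi-index }j .
\end{equation}
Theorem~\ref{tGlobal} follows from the next two statements.

\begin{lemma}\label{lCompact}
Let $(\omega,d)$ be a solution with $\omega_0,d_0\in L^1$, and let $\tau_n\to\infty$. Along a subsequence, $W(\tau_n+\tau)\to\overline W(\tau)$ in $L^1\cap L^\infty$ for all $\tau\in\R$. If $\alpha=0$, then $\overline W=0$. Otherwise $\overline W=\kappa f$, where $\kappa=\alpha/(4\pi Z)$ and $f$ is a regular complete trajectory with this $\kappa$.
\end{lemma}

\begin{proposition}\label{pLiouville}
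If $b\le1$, or if $|\kappa|$ is sufficiently small in terms of $b$, then the only regular complete trajectory is $f_s$.
\end{proposition}

\begin{proof}[Proof of theorem~\ref{tGlobal}]
Every sequence $\tau_n\to\infty$ has a subsequence along which $W(\tau_n)\to\kappa f_s=\alpha W_s$ in $L^1\cap L^\infty$. Hence $W(\tau)\to\alpha W_s$ in $L^1\cap L^\infty$. Together with $D\to\beta G$, this is~\eqref{conv}.
\end{proof}

We postpone lemma~\ref{lCompact} to section~\ref{sCompact} and now prove proposition~\ref{pLiouville}. Throughout, $f$ is a regular complete trajectory, and
\[
w=f-f_s,\qquad J=\nabla f+f\nabla V=\nabla w+w\nabla V .
\]
The bounds~\eqref{reg} justify the integrations by parts below. For terms containing $|\nabla f|^2/f$ one uses a cutoff and monotone convergence. We also use the identity
\begin{equation}\label{moment}
\int f\,\xi\cdot(\BS f)\,d\xi=0,
\end{equation}
which follows by symmetrizing the double integral.

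We need the following form of LaSalle's principle. By~\eqref{reg}, the functions $f(\tau)$ form a relatively compact set for uniform convergence, and all the functionals below are continuous on its closure. Suppose that $\frac d{d\tau}\mathcal G(f)\le-\mathcal D(f)$, where $\mathcal D\ge0$ vanishes only at $f_s$. Then $\mathcal D(f(\tau))$ is integrable over $\R$, so $f(\tau)\to f_s$ along sequences tending to $+\infty$ and to $-\infty$. The monotone function $\mathcal G(f(\tau))$ is therefore constant, and $f\equiv f_s$.

\subsection{The Boltzmann entropy}

\begin{proof}[Proof of proposition~\ref{pLiouville} for small $|\kappa|$]
Let $H=\int f\log(f/f_s)$ and $I=\int|J|^2/f$. The field $\BS f_s$ is orthogonal to $\nabla V$, and $f_s\nabla V$ is a gradient. Therefore
\[
\frac{dH}{d\tau}=-I+\kappa\int f(\BS f)\cdot\nabla V=-I+\kappa\int w(\BS w)\cdot\nabla V .
\]
After symmetrization, the last integral is at most $\frac1{4\pi}\|\nabla^2V\|_{L^\infty}\|w\|_{L^1}^2$ in modulus. The Poincar\'e inequality for $\phi=\sqrt{f/f_s}$, whose mean square is $1$, gives $\int(\phi-1)^2f_s\le CI$. Hence $\|w\|_{L^1}^2\le CI$. So $dH/d\tau\le-c\|w\|_{L^1}^2$ for small $|\kappa|$, and LaSalle's principle applies.
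\end{proof}

\subsection{Complete trajectories when $\beta\le0$}

Let $f^*(z,\tau)$ be the symmetric decreasing rearrangement of $f(\cdot,\tau)$, and let $m(z,\tau)=\int_0^zf^*$. The next lemma is proved in section~\ref{sRearr}.

\begin{lemma}\label{lRearr}
If $b\le0$, then $\partial_\tau m\le z\partial_zf^*+gf^*$ almost everywhere. If $b\ge0$, then $f\le Z$.
\end{lemma}

\begin{proof}[Proof of proposition~\ref{pLiouville} for $b\le0$]
Let $\mathcal E=\frac1{4\pi}\int z(f-f^*)\,d\xi$. This quantity is bounded and nonnegative, and vanishes only when $f=f^*$. By~\eqref{moment}, and by lemma~\ref{lRearr} together with $\int zf^*dz=\int(Z-m)\,dz$,
\[
\frac d{d\tau}\frac1{4\pi}\int zf\,d\xi=Z-\frac1{4\pi}\int gf\,d\xi,\qquad
\frac d{d\tau}\int_0^\infty zf^*dz\ge Z-\int_0^\infty gf^*dz .
\]
As $g-z$ is nondecreasing, it follows that
\[
\frac{d\mathcal E}{d\tau}\le-\frac1{4\pi}\int g(f-f^*)\,d\xi\le-\mathcal E .
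\]
Boundedness on $\R$ forces $\mathcal E\equiv0$. So $f$ is radial, and solves~\eqref{eqf} with $\kappa=0$. That case was settled above.
\end{proof}

\subsection{Complete trajectories when $0<\beta\le4\pi$}

Let $0<b\le1$. Then $a=1-b\int_0^1e^{-yz}dy$ is increasing and concave, with $0<a<1$ for $z>0$. The functions $\rho$ and $S$ are nonnegative and increasing, and $f_s$ decreases from $1$ to $0$. Define
\[
\Gamma(z)=\int_0^z(1-f_s),\qquad R=\frac\Gamma g,\qquad \Psi(z)=\int_0^zRa .
\]
Then $\nabla\Psi=R\nabla V$ and $\Delta\Psi=1-f_s$. We need two estimates, which are proved in section~\ref{sEst}.

\begin{lemma}\label{lProfile}
We have $Z\le5/2$, $R(0+)=0$, $R(\infty)=1$ and $R'\ge-\frac16f_s'$.
\end{lemma}

\begin{lemma}\label{lNonlocal}
Let $w$ be smooth and rapidly decreasing with $\int w=0$, and let $\psi=\frac1{2\pi}\log|\cdot|*w$. Then
\[
\cN(w):=4\pi\int w\,\gradinv G\cdot\nabla\psi\,d\xi\ \ge\ -\frac1{12}\int(4+z)w^2\,d\xi .
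\]
\end{lemma}

Define functions $P$ and $F$ on $[0,\infty)$ by $P(0)=F(0)=0$ and
\[
P'(f_s(y))=R(y)\ \ (y>0),\qquad P'(\lambda)=0\ \ (\lambda\ge1),\qquad F'(\lambda)=\int_1^\lambda\frac{P'(\sigma)}{\sigma}\,d\sigma .
\]
By lemma~\ref{lProfile}, $P'$ is continuous and nonincreasing with values in $[0,1]$, and it is smooth on $(0,1)$. The Lyapunov functional is
\[
\cF(f)=\int F(f)+\int\Psi w-\frac12\int w\psi,\qquad \psi=\frac1{2\pi}\log|\cdot|*w .
\]

\begin{proposition}\label{pLyap}
For $0<b\le1$ and every $\kappa\in\R$,
\[
\frac{d\cF}{d\tau}\le-\frac1{12}\int\Big(2(1-\eta)+\frac{\eta^2}z\Big)w^2\,d\xi .
\]
\end{proposition}

Since $\eta<1$, this and LaSalle's principle complete the proof of proposition~\ref{pLiouville}.

\begin{proof}
\emph{Step 1: the dissipation.} We have $d\cF/d\tau=\int(F'(f)+\Psi-\psi)\,\partial_\tau f$. Up to a constant, $\Psi-\psi$ equals $z$ minus the stream function of $f$. By this and~\eqref{moment}, the transport term contributes nothing. Hence
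\[
-\frac{d\cF}{d\tau}=\int J\cdot\nabla\big(F'(f)+\Psi-\psi\big).
\]
Symmetrization gives $\int w\,\xi\cdot\nabla\psi=\frac1{4\pi}(\int w)^2=0$, and so $-\int J\cdot\nabla\psi=\int w^2+b\,\cN(w)$. Also $\nabla F'(f)=P'(f)(J/f-\nabla V)$. Therefore
\begin{equation}\label{diss}
-\frac{d\cF}{d\tau}=\int\frac{P'(f)}f|J|^2+\int\big(R-P'(f)\big)J\cdot\nabla V+\int w^2+b\,\cN(w).
\end{equation}
The first term is nonnegative. Integrating by parts, the second equals $\int E(z,f)\,d\xi$, where
\[
E(z,\lambda)=-(1-f_s(z))\lambda+\rho(z)P(\lambda)+S(z)\lambda\big(R(z)-P'(\lambda)\big).
\]
The same identity with $f_s$ in place of $f$ shows that $\int E(z,f_s)\,d\xi=0$.

\emph{Step 2: a pointwise inequality.} Fix $z>0$ and write $\delta=\lambda-f_s(z)$. We claim that
\begin{equation}\label{point}
E(z,\lambda)-E(z,f_s(z))+\delta^2\ge\frac12\Big(1+\frac{S(z)}6\Big)\delta^2\qquad\text{for }0<\lambda\le\frac52 .
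\end{equation}
Both sides vanish at $\delta=0$, and $E$ is continuous in $\lambda$. So it suffices to show that
\begin{equation}\label{slope}
\frac{\partial_\lambda E+2\delta}{\delta}\ge1+\frac{S(z)}6\qquad\text{for }\delta\ne0,\ \lambda\ne1 .
\end{equation}

Suppose first that $\lambda=f_s(y)<1$. Then $-\lambda P''(\lambda)=k(y)$, where $k=R'/a\ge0$, and
\[
\partial_\lambda E=-(1-f_s(z))+\rho(z)R(y)+S(z)k(y)+S(z)\big(R(z)-R(y)\big).
\]
The equation $(gR)'=1-f_s$, evaluated at $y$, reads $\rho(y)R(y)+S(y)k(y)=1-\lambda$. Using it, we obtain
\[
\partial_\lambda E+2\delta=\delta+R(y)\big(\rho(z)-\rho(y)\big)+k(y)\big(S(z)-S(y)\big)+S(z)\big(R(z)-R(y)\big).
\]
All four terms have the sign of $z-y$, which is the sign of $\delta$. Moreover $(R(z)-R(y))/\delta\ge1/6$ by lemma~\ref{lProfile}. This proves~\eqref{slope} for $\lambda<1$.

If $1<\lambda\le5/2$, then $\delta>0$ and $\partial_\lambda E+2\delta=\delta+(\lambda-1)+SR$. We must show that $(\lambda-1)+SR\ge S\delta/6$. If $S\le6$, this follows from $\delta=(\lambda-1)+(1-f_s)$ and $R\ge(1-f_s)/6$. If $S\ge6$, then $z\ge6$, and $R\ge(z-Z)/z\ge7/12>\delta/6$. This proves the claim.

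\emph{Step 3.} Lemmas~\ref{lRearr} and~\ref{lProfile} give $f\le5/2$, so~\eqref{point} applies with $\lambda=f$. By~\eqref{diss}, lemma~\ref{lNonlocal} and $0<b\le1$,
\[
-\frac{d\cF}{d\tau}\ge\frac1{12}\int\big(6+S-(4+z)\big)w^2 .
\]
Finally, $S=z-2\eta+\eta^2/z$.
\end{proof}

\subsection{Proofs of estimates}\label{sEst}

\begin{proof}[Proof of lemma~\ref{lProfile}]
The inequality $(2+z)e^{-z}\ge2-z$ gives $a\ge z/(z+2)$. Hence $f_s\le(1+z/2)^2e^{-z}$ and $Z\le5/2$. Since $a$ increases, $1-f_s\le V\le az=g$. So $\Gamma\le zg$ and $R(0+)=0$. Clearly $R(\infty)=1$.

We next show that
\begin{equation}\label{Gam}
b\,\Gamma\le\tfrac23Se^{z-V}.
\end{equation}
Both sides vanish at $0$, so we compare derivatives. By convexity, $e^V-1\le e^{az}-1\le a(e^z-1)$, whence $b\Gamma'\le a\eta e^{z-V}$. Since $S'=a(2\rho-a)$ and $z(1-a)=\eta$,
\[
(Se^{z-V})'=ae^{z-V}\big(2\rho-a(1-\eta)\big).
\]
We have $1-\eta=1-b+be^{-z}$, and concavity gives $a\le1-b+bz/2$. Thus
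\[
a(1-\eta)\le(1-b)+(1-b+bz/2)\,be^{-z}\le2(1-b)+\eta/2 .
\]
As $\rho=1-b+\eta$, it follows that $2\rho-a(1-\eta)\ge3\eta/2$. This proves~\eqref{Gam}.

Now $g^2R'=g\Gamma'-\rho\Gamma$. By~\eqref{Gam} and a direct computation,
\[
(g^2R')'=Se^{-V}-be^{-z}\Gamma\ge\tfrac13Se^{-V},\qquad (ag^2e^{-V})'=(3\rho-a-S)\,Se^{-V}.
\]
We claim that $3\rho-a-S\le2$, which is equivalent to $\eta\le3bze^{-z}+g^2$. For $z\le1.9$ this holds because $e^z-1\le3z$, by convexity and $e^{1.9}<6.7$. For $z\ge1.9$ it holds because $g\ge0.9+e^{-1.9}>1>\eta$. Integrating from $0$, we conclude that $g^2R'\ge\frac16ag^2e^{-V}$, that is, $R'\ge-\frac16f_s'$.
\end{proof}

\begin{proof}[Proof of lemma~\ref{lNonlocal}]
Let $s(z)=1-(1+z)e^{-z}$, so that $s'=ze^{-z}$ is a probability density on $(0,\infty)$. We have $4\pi\gradinv G=2(1-e^{-z})\xi/r^2$ and $w\nabla\psi=\dv(\nabla\psi\otimes\nabla\psi-\frac12|\nabla\psi|^2\mathrm{Id})$. Integration by parts gives, in polar coordinates,
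\[
\cN(w)=\int\frac{2s}{r^2}\Big(\psi_r^2-\frac{\psi_\theta^2}{r^2}\Big)\,d\xi .
\]
Both sides of the desired inequality are diagonal in the real Fourier basis in $\theta$, and radial $\psi$ give $\cN\ge0$. So we may assume that $\psi=r\varphi\cos n\theta$, with $\varphi$ radial and $n\ge1$. We omit the common factor $\pi$ from the angular integrals.

\emph{The modes $n\ge2$.} Use the variable $y=\log r$, and let $T=\partial_y^2+2\partial_y-(n^2-1)$. The radial part of $w$ is $r^{-1}T\varphi=r^{-2}(\partial_y^2-n^2)(r\varphi)$. The symbols of $T$ and $\partial_y^2-n^2$ have modulus at least $n^2-1$ and $n^2$ respectively. By Plancherel's theorem,
\[
\frac1{12}\int(4+z)w^2\ge\int\Big(\frac{(n^2-1)^2}3+\frac{n^4z}{12}\Big)\varphi^2dy\ge2n^2\int\Big(\frac38+\frac z6\Big)\varphi^2dy .
\]
On the other hand, $\cN(w)\ge-2n^2\int s\varphi^2dy$. So it suffices to check that $s-z/6\le3/8$. This function vanishes at $0$. Its only interior local maximum is at a point $z_0>5/2$ with $z_0e^{-z_0}=1/6$, where its value is $1-\frac16(1+z_0+1/z_0)<0.35$.

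\emph{The mode $n=1$.} Let $M=z^2\varphi'$. The radial part of $w$ is $rM'/z$, and $M=O(z^2)$ at $0$. Hardy's inequalities $\int M'^2/z\ge\int M^2/z^3$ and $\int M'^2\ge\frac14\int M^2/z^2$ give
\[
\frac1{12}\int(4+z)w^2=\frac23\int\Big(\frac4z+1\Big)M'^2dz\ge4\int zh\varphi'^2dz,\qquad h=\frac23+\frac z{24}.
\]
Also
\[
\cN(w)=4\int s(\varphi\varphi'+z\varphi'^2)\,dz=4\int zs\varphi'^2dz-2\int s'\varphi^2dz .
\]
It remains to prove that
\begin{equation}\label{mode1}
\frac12\int s'\varphi^2dz\le\int z(h+s)\varphi'^2dz .
\end{equation}
The Laguerre operator $z\partial_z^2+(2-z)\partial_z$ has spectral gap $1$ in $L^2(s'dz)$. Since $\varphi(\infty)=0$, this yields
\[
\int s'\varphi^2\le\Big(\int s\varphi'\Big)^2+\int zs'\varphi'^2 .
\]
We have $h(1-s)\ge s'/2$, that is, $h+s-s'/2\ge(1+h)s$. So~\eqref{mode1} follows once we know that $(\int s\varphi')^2\le2\int z(1+h)s\varphi'^2$. By the Cauchy-Schwarz inequality, it is enough that $\int s/(z(1+h))\,dz\le2$. Integration by parts and Jensen's inequality give
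\[
\int_0^\infty\frac{s\,dz}{z(1+h)}=\frac35\int_0^\infty ze^{-z}\log\frac{z+40}z\,dz\le\frac35\big(\log42-1+\gamma_E\big)<1.99 .
\]
Here $\gamma_E<0.578$ is Euler's constant, $\int_0^\infty ze^{-z}\log z\,dz=1-\gamma_E$, and $\log42<3.738$.
\end{proof}

\section{Instability when the total divergence exceeds $4\pi$}\label{sUnstable}

The linearization of~\eqref{eqLim} at $\alpha W_s$ is
\[
A=L-\alpha\Lambda,\qquad \Lambda w=(\BS W_s)\cdot\nabla w+(\BS w)\cdot\nabla W_s .
\]
We have $\|\BS w\|_{L^4}\le C\|w\|_X$ and $\|\BS w\|_{L^\infty}\le C\|w\|_Y$. Thus $\Lambda$ is bounded from $Y$ to $X$, and $A$ generates an analytic semigroup and has compact resolvent. It commutes with rotations. In this section $b>1$, and primes denote $d/dr$.

\subsection{An indefinite invariant}

The function $a$ increases from $1-b<0$ to $1$, and $W_s'=-\frac r2aW_s$. So $W_s'$ changes sign once, from positive to negative, at a simple zero $r_0>0$. Define the angular velocity $\Omega$ and the function $q$ by
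\[
\Omega=\frac1{r^2}\int_0^rsW_s\,ds,\qquad q=r^3\Omega'=\int_0^rs^2W_s'\,ds .
\]
Since $q(\infty)<0$, the function $q$ has exactly one positive zero $r_*$. It satisfies $r_*>r_0$ and $\Omega''(r_*)<0$.

We restrict $A$ to functions $w(r)e^{i\theta}$, and write $X_1$, $Y_1$ for the corresponding spaces of profiles $w(r)$. We denote by $Y_1^*$ the dual of $Y_1$ with respect to $X_1$. Put
\[
M[w](r)=\int_0^rs^2w\,ds,\qquad \varphi=-\int_r^\infty\frac{M[w]}{s^3}\,ds,\qquad \ell(w)=M[w](\infty),\qquad \ell_1(w)=\int_0^\infty rV'w\,dr .
\]
The stream function is $r\varphi e^{i\theta}$, so $\Lambda w=i(\Omega w-W_s'\varphi)$. This operator is bounded on $X_1$. Integration gives
\begin{equation}\label{Mid}
M[\Lambda w]=i(\Omega M[w]-q\varphi),\qquad M[Lw]=r^2w'-rw+r^2V'w-\int_0^rsV'w\,ds .
\end{equation}
In particular, $\ell(\Lambda w)=0$ and $\ell(Lw)=-\ell_1(w)$.

Choose a smooth function $\chi$ that has the sign of $W_s'$, with $\chi'(r_0)<0$, with $\chi'$ compactly supported in $(0,r_*)$, and with $\chi(r_*)=-1$. For $M=M[w]$ define
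\[
Q(w)=\int_0^\infty\Big(\frac\chi{q'}|M'|^2+\frac{\chi'}q|M|^2\Big)dr,
\]
and let $Q(\cdot,\cdot)$ be the associated Hermitian form.

\begin{lemma}\label{lQ}
The form $Q$ is bounded on $X_1$. For $w$ in the domain of $L$,
\[
\Re Q(\Lambda w,w)=0,\qquad \Re Q(Lw,w)\le-c\|w\|_Y^2+C\|w\|_X^2,
\]
with $c>0$. There is $w_0\in C_c^\infty(0,\infty)$ with $\ell(w_0)=0$ and $Q(w_0)<0$.
\end{lemma}

\begin{proof}
The first term of $Q$ is $\int\mu|w|^2e^Vr\,dr$, with $\mu=-2\chi/(aW_s(0))$. This function is smooth, lies between two positive constants, and has bounded gradient. Hence its contribution to $\Re Q(Lw,w)$ satisfies the stated bound. By~\eqref{Mid}, the second term contributes at most $C\|w\|_Y\|w\|_X$, which can be absorbed. Next,
\[
Q(\Lambda w,w)=i\int\Omega\Big(\frac\chi{q'}|M'|^2+\frac{\chi'}q|M|^2\Big)dr-i\int\varphi\,(\chi\overline M)'\,dr .
\]
The last integral equals $-\int\chi|M|^2r^{-3}dr$, so the right side is imaginary.

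Finally, let $w_1=W_s'\mathbf 1_{r<r_*}$, so that $M[w_1]=q\mathbf 1_{r<r_*}$. Let $w_2$ be such that $M[w_2]\in C_c^\infty(0,\infty)$ is real and equals $1$ at $r_*$. Then
\[
Q(w_1)=\int_0^{r_*}(\chi q)'\,dr=0,\qquad Q(w_1,w_2)=\int_0^{r_*}(\chi M[w_2])'\,dr=-1 .
\]
So $Q(w_1+\eps w_2)<0$ for small $\eps>0$, and $\ell(w_1+\eps w_2)=0$. Test functions in $\ker\ell$ are dense in $\ker\ell$, which gives $w_0$.
\end{proof}

\subsection{An unstable eigenvalue}

The next lemma allows us to discard the term $C\|w\|_X^2$ when $|\alpha|$ is large.

\begin{lemma}\label{lMix}
For each $\eps>0$ there is $C_\eps$ such that, for all $w\in Y_1$ and $\nu,\sigma\in\R$,
\[
\|w\|_X\le\eps\|w\|_Y+C_\eps\|(\Lambda-i\nu)w\|_{Y_1^*}+C_\eps\big|(1+i\sigma)\ell(w)+\ell_1(w)\big| .
\]
\end{lemma}

\begin{proof}
If not, there are $w_j,\nu_j,\sigma_j$ with $\|w_j\|_X=1$ and $\|w_j\|_Y\le1/\eps$, for which the last norm and the last modulus tend to $0$. Along a subsequence, $w_j$ converges in $X_1$ to some $w\in Y_1\setminus\{0\}$. Then $\nu_j$ is bounded, and $\Lambda w=i\nu w$ for some real $\nu$. By~\eqref{Mid},
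\[
(\Omega-\nu)\varphi'=\Omega'\varphi .
\]
So $\varphi/(\Omega-\nu)$ is locally constant away from the zeros of $\Omega-\nu$. There are at most two such zeros, each of order at most two. Since $w$ is continuous on $(0,\infty)$, $\varphi$ is $C^2$ there, and the constants agree across each zero. Hence $\varphi$ is a multiple of $\Omega-\nu$, and $w=r^{-2}(r^3\varphi')'$ is a nonzero multiple of $W_s'$.

Both $\ell(W_s')=q(\infty)$ and $\ell_1(W_s')=-\int rV'^2W_s\,dr$ are negative. So the real part of $1+i\sigma_j+\ell_1(w_j)/\ell(w_j)$ has a positive limit. This is a contradiction.
\end{proof}

\begin{proposition}\label{pEig}
If $|\alpha|$ is sufficiently large, $A$ has an eigenvalue on $X_1$ with real part at least $1$.
\end{proposition}

\begin{proof}
Suppose that it has none, and that $|\alpha|\ge1$. Then $w(\tau)=e^{\tau(A-1)}w_0$ decays exponentially, where $w_0$ is given by lemma~\ref{lQ}. Integrating $\frac d{d\tau}Q(w)$ over $(0,\infty)$ gives
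\begin{equation}\label{chet}
-Q(w_0)+c\int_0^\infty\|w\|_Y^2\,d\tau\le C\int_0^\infty\|w\|_X^2\,d\tau .
\end{equation}
All constants in this proof are independent of $\alpha$.

Let $\hat w(\sigma)$ be the Fourier transform in time of $(w(\tau)-e^{-|\alpha|\tau}w_0)\mathbf 1_{\tau>0}$. It solves
\[
(1+i\sigma-L+\alpha\Lambda)\hat w=\frac h{|\alpha|+i\sigma},\qquad h=(|\alpha|-1+A)w_0 .
\]
Here $\|h\|_X\le C|\alpha|$ and $\ell(h)=-\ell_1(w_0)$. Consequently
\[
\big\|(\Lambda+i\sigma/\alpha)\hat w\big\|_{Y_1^*}+\big|(1+i\sigma)\ell(\hat w)+\ell_1(\hat w)\big|\le\frac C{|\alpha|}\|\hat w\|_Y+\frac C{\sqrt{\alpha^2+\sigma^2}} .
\]
Apply lemma~\ref{lMix}, square, and integrate in $\sigma$. The squared $L^2(0,\infty;Y)$ norm of $e^{-|\alpha|\tau}w_0$ is $O(1/|\alpha|)$, so Plancherel's theorem gives
\[
\int_0^\infty\|w\|_X^2\,d\tau\le\Big(C\eps^2+\frac{C_\eps}{\alpha^2}\Big)\int_0^\infty\|w\|_Y^2\,d\tau+\frac{C_\eps}{|\alpha|}.
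\]
Fix $\eps$ small. For large $|\alpha|$, inequality~\eqref{chet} then yields $-Q(w_0)\le C/|\alpha|$. This is impossible once $|\alpha|$ is large enough.
\end{proof}

\subsection{Generic perturbations}

\begin{proof}[Proof of theorem~\ref{tUnstable}]
The first assertion is proposition~\ref{pEig}. For the second, use the coordinates $\xi=x/\sqrt{1+t}$ and $\tau=\log(1+t)$. The shift in time is harmless, because $\|\tilde\omega_\beta(t+1)-\tilde\omega_\beta(t)\|_{L^1}\to0$. Now $D\equiv\beta G$, and $w=W-\alpha W_s$ solves
\[
\partial_\tau w=Aw-(\BS w)\cdot\nabla w .
\]
The nonlinearity is a bounded quadratic map from $Y_0$ to $X_0$. So the equation defines a $C^1$ semiflow on $Y_0$~\cite[chapter 3]{Henry}. It is global, since $\BS w$ is uniformly bounded away from $\tau=0$ by~\eqref{apriori} below. Let $\Phi$ be its time one map.

Suppose that $w(\tau)\to0$ in $L^1$. For $\tau\ge1$ the energy estimate reads $\frac d{d\tau}\|w\|_X^2\le-c\|w\|_Y^2+C\|w\|_X^2$. By compactness of $Y\subset X$, we have $\|w\|_X\le\eps\|w\|_Y+C_\eps\|w\|_{L^1}$. Hence $w\to0$ in $X$. The smoothing estimate $\|w(\tau+1)\|_Y\le C\|w(\tau)\|_X$ then gives $w\to0$ in $Y$. Thus, for any closed ball $\mathcal B$ about $0$ in $Y_0$, the set in the theorem is contained in
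\[
\bigcup_{n\ge1}\Phi^{-n}(\mathcal S),\qquad \mathcal S=\{w:\ \Phi^j(w)\in\mathcal B\text{ for all }j\ge0\}.
\]
Each of these sets is closed. We show that they have empty interior if $\mathcal B$ is small.

The operator $D\Phi(0)=e^A$ is compact and has an eigenvalue of modulus greater than $1$. So there are complementary spectral projections $\Pi_u\ne0$ and $\Pi_s$, an equivalent norm, and numbers $\lambda_u>\lambda_s>1$, such that
\[
\|e^A\Pi_uv\|\ge\lambda_u\|\Pi_uv\|,\qquad \|e^A\Pi_sv\|\le\lambda_s\|\Pi_sv\| .
\]
Let $\mathcal B$ be small, and let $v$ be the difference of two orbits in $\mathcal B$. If $\|\Pi_uv\|\ge\|\Pi_sv\|$ at one step, then this inequality persists, and $\|\Pi_uv\|$ is multiplied by at least $\lambda_s$ at each later step. So differences of points of $\mathcal S$ lie in the closed cone $\mathcal C=\{\|\Pi_uv\|\le\|\Pi_sv\|\}\ne Y_0$. If $\Phi^{-n}(\mathcal S)$ had an interior point $w$, the range of $D\Phi^n(w)$ would lie in $\mathcal C$.

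However, this range is dense. Indeed $D\Phi^n(w)=T(n,0)$, where $T$ is the evolution operator of
\[
\partial_\tau v=Lv+B(\tau)v,\qquad Bv=-\dv\big(v\,(\BS W)+W\,(\BS v)\big).
\]
Since $W\in C([0,n];Y)$ and $H^1\subset L^4$, the operators $B(\tau)$ are uniformly bounded from $Y$ to $X$ and from $X$ to $Y^*$. So solutions of the time-reversed adjoint equation in $X_0$ satisfy $\|\partial_\tau\phi-L\phi\|_X\le C\|\phi\|_Y$. By the backward uniqueness theorem~\cite{BT}, such a solution cannot vanish at one time unless it vanishes identically. Hence $T(n-\eps,0)Y_0$ is dense in $X_0$. As $T(n,n-\eps)$ is bounded from $X_0$ to $Y_0$, the closure of $T(n,0)Y_0$ in $Y_0$ contains $T(n,n-\eps)v$ for all $v\in Y_0$. Letting $\eps\to0$ proves density, and the theorem follows.
\end{proof}

\section{The rate of convergence}\label{sRate}

Primes again denote $d/dz$.

\begin{lemma}\label{lGap}
Let $b\le1$. There is $\gamma_\beta\in(0,1/2]$, independent of $\alpha$, such that every eigenvalue $\lambda$ of $A$ on $X_0$ satisfies $\Re\lambda\le-\gamma_\beta$. We can take $\gamma_\beta=1/2$ if $b\le0$, and $\gamma_\beta\ge\frac12(1-b-\frac b{1-b})$ if $0<b<1$.
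\end{lemma}

\begin{proof}
It suffices to consider eigenfunctions $w=e^{-V}h(z)e^{in\theta}$.

If $n=0$, then $\Lambda w=0$, and $-\lambda$ is at least the spectral gap of $L$. Moreover $\lambda h=zh''+(1-g)h'$. Differentiating, and integrating against $z\bar h'e^{-V}$, gives $-\lambda\ge\inf\rho$.

If $n\ne0$, we pair the equation with $\bar we^V/a$. When $b=0$ this is the scalar product used in~\cite{GW}. If $\psi$ is the stream function of $w$ and $\Omega$ is the angular velocity of $W_s$, then $\Lambda w=in(\Omega w+\frac a2W_s\psi)$. So the contribution of $\Lambda$ is imaginary. Put $h=\sqrt a\,k$ and $\vartheta=za'/a=\rho/a-1$. Integrating by parts, we obtain
\begin{equation}\label{gap}
-\Re\lambda\int|k|^2e^{-V}dz\ge\int\Big(z|k'|^2+\frac{1-\vartheta^2}{4z}|k|^2\Big)e^{-V}dz .
\end{equation}
When $b=1$ the weight is singular at the origin, and we integrate over $r>\eps$ first. Since $h=cr^{|n|}+O(r^{|n|+2})$, the function $k$ is bounded near the origin, and the boundary term has the favorable sign as $\eps\to0$.

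For $z>0$ we have $|\vartheta|<1$. This follows from $0<\rho\le a$ if $b\le0$, and from the strict concavity of $a$ if $0<b\le1$. By the Poincar\'e inequality, the right side of~\eqref{gap} is therefore at least $c_\beta\int|k|^2e^{-V}dz$, with $c_\beta>0$.

If $b<1$, then $k(0)=0$. Expanding $\int z|k'-\frac{1+\vartheta}{2z}k|^2e^{-V}dz\ge0$ shows that the right side of~\eqref{gap} is at least $\frac12\int(\rho-\rho'/a)|k|^2e^{-V}dz$. This gives the explicit bounds.
\end{proof}

\begin{proof}[Proof of theorem~\ref{tRate}]
Let $w=W-\alpha W_s$ and $D_p=D-\beta G$. Then
\[
\partial_\tau w=Aw+B(\tau)w+h,\qquad Bw=-\dv\big((\BS w+\gradinv D_p)w\big),\qquad h=-\alpha\dv(W_s\gradinv D_p).
\]
The first moment of $d_0$ gives $\|D_p\|_{L^1\cap L^\infty}\le Ce^{-\tau/2}$, and so $\|h\|_X\le Ce^{-\tau/2}$. Viewed as a linear equation with bounded coefficients, the equation preserves $X_0$, and $w(\tau)\in Y_0$ for $\tau>\tau_0$. By theorem~\ref{tGlobal}, $\|B(\tau)\|_{Y\to X}\to0$.

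Let $\gamma<\gamma_1<\gamma_2<\gamma_\beta$. Lemma~\ref{lGap} gives $\|e^{\tau A}\|_{X_0\to Y}\le C(1+\tau^{-1/2})e^{-\gamma_2\tau}$. Write Duhamel's formula starting from a large time, and absorb the term containing $B$. This shows that $e^{\gamma_1\tau}\|w(\tau)\|_Y$ is bounded for large $\tau$.
\end{proof}

\section{Bounds for the rearranged vorticity}\label{sRearr}

The computation below is the usual one in Schwarz symmetrization, which originates in~\cite{Talenti}. We give it because the drift is not divergence free.

\begin{proof}[Proof of lemma~\ref{lRearr}]
Let $\hat g=g$ if $b\le0$, and $\hat g=z$ if $b\ge0$. In the first case $\rho$ is radially nonincreasing, and in the second $\rho\le1$. In both cases $\int_E\rho\le4\pi\hat g(z)$ whenever $|E|=4\pi z$. We first show that
\begin{equation}\label{mineq}
\partial_\tau m\le z\partial_zf^*+\hat gf^*\qquad\text{almost everywhere.}
\end{equation}

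By~\eqref{reg}, $m$ is Lipschitz, $f^*\le Ce^{-2\sqrt z}$, and $f^*$ is locally Lipschitz in $z>0$. Fix a point $(z,\tau)$ where the derivatives in~\eqref{mineq} exist, and let $c=f^*(z,\tau)$. Choose $E$ with $|E|=4\pi z$ and $\{f>c\}\subset E\subset\{f\ge c\}$. We have $4\pi m(z,\sigma)\ge\int_Ef(\sigma)$ for all $\sigma$, with equality at $\sigma=\tau$. The first and second spatial derivatives of $f$ vanish almost everywhere on $\{f=c\}$. Hence
\[
4\pi\partial_\tau m=\int_E\partial_\tau f=\int_{f>c}\Delta f+\int\dv\big((f-c)_+(\nabla V-\kappa\BS f)\big)+c\int_E\rho .
\]
The middle term is zero, and the last is at most $4\pi\hat gf^*$.

If $c$ is a regular value of $f$, the coarea formula gives $\int_{f=c}|\nabla f|^{-1}=-4\pi/\partial_zf^*$. The Cauchy-Schwarz and isoperimetric inequalities then give
\[
\int_{f>c}\Delta f=-\int_{f=c}|\nabla f|\le-\frac{4\pi|E|}{\int_{f=c}|\nabla f|^{-1}}=4\pi z\,\partial_zf^* .
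\]
If $c$ is a critical value, then $\int_{f>c}\Delta f\le0$, by approximating $c$ from above by regular values. By Sard's theorem, $\partial_zf^*=0$ at almost every $z$ for which $f^*(z)$ is a critical value. This proves~\eqref{mineq}.

Now let $b\ge0$ and $N=m-Z(1-e^{-z})$. Then $\partial_\tau N\le zN''+zN'$, and $N$ vanishes at $z=0$ and at $z=\infty$. Integrating over each component of $\{N>0\}$ gives $\frac d{d\tau}\int N_+dz\le-\int N_+dz$. Since $N_+\le Ze^{-z}$ for all $\tau\in\R$, we conclude that $N\le0$. Therefore $\sup f=\partial_zm(0,\tau)\le Z$.
\end{proof}

\section{Relative compactness of trajectories}\label{sCompact}

We use two known estimates. First, by~\cite[lemma 5.1]{GHIKW}, $\|\omega(t)\|_{L^p}\le Ct^{-1+1/p}$ for $p\in[1,\infty]$, where $C$ depends only on $p$ and the $L^1$ norms of the data. The same is true of $d$. The kernels of $\BS$ and $\gradinv$ are bounded by $1/|x|$, so
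\begin{equation}\label{apriori}
\|W\|_{L^1}+\|W\|_{L^\infty}+\|U\|_{L^\infty}\le C .
\end{equation}
Second, if $u$ is bounded on a finite time interval, then the fundamental solution of $\partial_t\phi+\dv(u\phi)=\Delta\phi$ conserves mass and has upper and lower Gaussian bounds~\cite{Aronson}. The constants depend only on $\|u\|_{L^\infty}$ and the length of the interval.

\begin{proof}[Proof of lemma~\ref{lCompact}]
Apply parabolic regularity to the rescaled solutions $\lambda^2\omega(\lambda x,\lambda^2t)$ for $t$ in compact subsets of $(0,\infty)$. Starting from~\eqref{apriori}, the usual bootstrap bounds all spatial derivatives of $W$ and $U$, uniformly in $\tau$. Interior estimates on the interval $1/e\le t\le1$ then give
\begin{equation}\label{interior}
|\partial_\xi^jW(\xi,\tau)|\le C_j\sup_{\tau-1\le\sigma\le\tau}\int_{|\zeta|\ge|\xi|-1}|W(\zeta,\sigma)|\,d\zeta .
\end{equation}

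Next we control the tails. By~\eqref{apriori}, the function $\Theta=\exp\sqrt{1+|\xi|^2}$ satisfies
\[
\Delta\Theta+(U-\xi/2)\cdot\nabla\Theta\le C-\Theta .
\]
Given $\eps>0$, split $W(0)$ into its restriction $W_1$ to a large ball and a remainder of $L^1$ norm at most $\eps$. Evolve both parts by~\eqref{eqW}, regarded as a linear equation with the given field $U$. The remainder keeps $L^1$ norm at most $\eps$. The other part is dominated by the solution $\phi$ with data $|W_1|$, which satisfies
\[
\frac d{d\tau}\int\Theta\phi\le C\|W(0)\|_{L^1}-\int\Theta\phi .
\]
Letting $\tau\to\infty$ and then $\eps\to0$, we obtain
\[
\limsup_{\tau\to\infty}\int_{|\xi|\ge y}|W(\xi,\tau)|\,d\xi\le Ce^{-y}\qquad\text{for all }y\ge0 .
\]

By this bound, \eqref{interior} and the Arzel\`a-Ascoli theorem, a subsequence of $W(\tau_n+\cdot)$ converges in $L^1\cap L^\infty$, locally uniformly in time. The limit $\overline W$ is a smooth solution of~\eqref{eqLim} on $\R^2\times\R$, with $\int\overline W=\alpha$ and $|\partial_\xi^j\overline W|\le C_je^{-|\xi|}$.

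Since $\|W(\tau)\|_{L^1}$ is nonincreasing, $\|\overline W(\tau)\|_{L^1}$ is constant. If $\overline W$ took both signs at some time, positivity of the fundamental solution would make this norm decrease strictly. So $\overline W=0$ if $\alpha=0$, and $\overline W/\alpha\ge0$ otherwise. In the latter case a fixed ball carries half of the mass at all times. The lower Gaussian bound, applied over a unit interval of $\tau$, gives the first inequality in~\eqref{reg}.
\end{proof}

\end{document}
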